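\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\BA}{\mathbb A}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\nn}{\mathbf n}
\newcommand{\YY}{\mathbf Y}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of local well-posedness for the Cahn--Hilliard--Biot system}
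\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abels and Haselb\"ock proved that the Cahn--Hilliard--Biot system is locally well-posed, with and without a Kelvin--Voigt term. We give a shorter proof that treats both cases at once. Conjugation with the Neumann Laplacian reduces the linear theory in negative Sobolev spaces to the classical $L^p$-theory of a scalar equation. The elastic Biot operator is handled by the Lax--Milgram lemma, and all nonlinear estimates follow from two elementary rules.
\end{abstract}

\maketitle

\noindent\textbf{Key words:} Cahn--Hilliard equation, poroelasticity, local well-posedness, maximal regularity\\
\textbf{AMS-Classification:} 35A01, 35A02, 35K41, 74B10, 76S05

\tableofcontents

\section{Introduction and main results}

The Cahn--Hilliard--Biot system models a fluid-saturated porous solid made of two phases. The distribution of the phases determines the material parameters and reacts in turn to strain and pore pressure. The model was proposed in \cite{SBNR}, with tumor growth among its intended applications. Weak solutions were constructed in \cite{AGH,Fr,RSBR}; see \cite{SB} for the sharp-interface limit and \cite{RS} for numerical schemes. Local well-posedness with phase-dependent parameters is due to Abels and Haselb\"ock \cite{AH}, and we know of no other proof. This note gives a simpler one.

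\subsection{Cahn--Hilliard and Biot dynamics}
In the theory of Cahn and Hilliard \cite{CH}, a phase field $\vp$ diffuses along the gradient of a chemical potential $\mu$. In Biot's theory \cite{Bi}, a fluid content $\theta$ diffuses along the gradient of a pressure $\pi$, while the displacement $u$ keeps the forces in balance. The two are coupled through the energy $\int_\Omega\frac\eps2|\nabla\vp|^2+\mathcal W(\vp,\E u,\theta)$, where $\eps>0$, $\E u=\frac12(\nabla u+\nabla u^T)$ and
\[
\mathcal W(\vp,\eta,\theta)=\tfrac1\eps\psi(\vp)+\tfrac12\C(\vp)(\eta-\T(\vp)):(\eta-\T(\vp))+\tfrac12M(\vp)(\theta-\alpha(\vp)\tr\eta)^2 .
\]

\subsection{The Cahn--Hilliard--Biot system}
Put $G=\partial_\vp\mathcal W$, and let $\varrho\in\{0,1\}$ switch the Kelvin--Voigt term off or on. In $(0,T)\times\Omega$ we consider
\begin{subequations}\label{sys}
\begin{align}
\pt\vp&=\nabla\cdot(m(\vp)\nabla\mu)+S_s(\vp,\E u,\theta),& \mu&=-\eps\Delta\vp+G(\vp,\E u,\theta),\\
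\pt\theta&=\nabla\cdot(\kappa(\vp)\nabla\pi)+S_f(\vp,\E u,\theta),& \pi&=M(\vp)(\theta-\alpha(\vp)\nabla\cdot u),\\
-\nabla\cdot\big(\sigma&+\varrho\,\C_\nu(\vp)\E\pt u\big)=f,& \sigma&=\C(\vp)(\E u-\T(\vp))-\alpha(\vp)\pi I .
\end{align}
The boundary $\partial\Omega=\Gamma_D\cup\Gamma_N$ has outer normal $\nn$, and we impose
\begin{gather}
\partial_\nn\vp=\partial_\nn\mu=\partial_\nn\pi=0\ \text{ on }\partial\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad \big(\sigma+\varrho\,\C_\nu(\vp)\E\pt u\big)\nn=g\ \text{ on }\Gamma_N,\\
\vp(0)=\vp_0,\qquad\theta(0)=\theta_0,\qquad\varrho u(0)=\varrho u_0 .
\end{gather}
\end{subequations}
As in \cite{AH}, the equations are understood in the weak sense, which is written out in \eqref{weak}.

\subsection{Main results}
The subscript $N$ means $\partial_\nn v=0$ on $\partial\Omega$, the subscript $D$ means $v=0$ on $\Gamma_D$, and $W^{-2,p}_N=(W^{2,p'}_N)'$. The assumptions are listed in Section~\ref{s:ass}.

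\begin{theorem}[Elastic case]\label{t:el}
Let $\varrho=0$. Let $r>4$ if $n=3$ and $r>\frac{12}5$ if $n\le2$, and let $2r<s<\infty$. Assume \ref{A1}--\ref{A3} and \ref{A5}. For
\[
\vp_0\in\big((W^{1,3})',W^{3,3/2}_N\big)_{1-\frac1r,r},\qquad\theta_0\in\big((H^1)',H^1\big)_{1-\frac1s,s}
\]
there is $T>0$ such that \eqref{sys} has exactly one solution with
\begin{gather*}
\vp\in W^{1,r}(0,T;(W^{1,3})')\cap L^r(0,T;W^{3,3/2}_N),\qquad u\in L^s(0,T;H^2_D),\\
\theta\in W^{1,s}(0,T;(H^1)')\cap L^s(0,T;H^1).
\end{gather*}
\end{theorem}

\begin{theorem}[Visco-elastic case]\label{t:ve}
Let $\varrho=1$ and $q=2p$ with $q\ge3$, $q>n$. Let $r>\frac{4q}{q-n}$ and $2r<s<\infty$. Assume \ref{A1}, \ref{A2}, \ref{A4} and \ref{A5}. For
\[
\vp_0\in\big(W^{-2,p}_N,W^{2,p}_N\big)_{1-\frac1r,r},\qquad\theta_0\in\big(W^{-2,q}_N,L^q\big)_{1-\frac1s,s},\qquad u_0\in W^{1,q}_D
\]
there is $T>0$ such that \eqref{sys} has exactly one solution with
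\begin{gather*}
\vp\in W^{1,r}(0,T;W^{-2,p}_N)\cap L^r(0,T;W^{2,p}_N),\qquad u\in W^{1,r}(0,T;W^{1,q}_D),\\
\theta\in W^{1,s}(0,T;W^{-2,q}_N)\cap L^s(0,T;L^q).
\end{gather*}
\end{theorem}

Theorems 1.1 and 1.2 of \cite{AH} are the cases $s=4r$ and $s=3r$, and they ask for an additional $W^2$-regularity of $\vp_0$ that we do not need. A few conditions are used in the proofs of \cite{AH} but missing from its list of hypotheses. Remark~\ref{r:comp} identifies them and says exactly how much of the printed statements we obtain.

From \cite{AH} we take the function spaces, the choice of $\theta$ as unknown, the treatment of $u$, and the idea of exploiting the positivity of the map $\theta\mapsto\pi$. The contraction scheme is the usual one for quasilinear problems \cite{CL,AW}. The simplifications are the following.
\begin{enumerate}[label=(\roman*)]
\item Let $\Lambda=1-\Delta$ with Neumann conditions. Up to compact terms, the linearized Cahn--Hilliard operator is $\Lambda a\Lambda$ and the visco-elastic fluid operator is $\Lambda a$, each with a positive function $a$. These are similar to $a\Lambda^2$ and $a\Lambda$ on $L^p$. This replaces the $\mathcal H^\infty$-calculus, imaginary powers, extrapolation scales and Seeley's interpolation theorem used in \cite{AH}. Since $a$ is never differentiated twice, the extra condition on $\vp_0$ disappears.
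\item In the elastic case, the resolvent equation for the fluid is coercive when written for the pressure. This replaces the Fredholm homotopy and the renormed Gelfand triples of \cite{AH}. The underlying pressure-to-dilation map is classical in linear poroelasticity \cite{Sh,BW}.
\item The function $G$ is a quadratic polynomial in $(\E u,\theta)$, and the other two equations are affine in $(u,\theta)$ apart from the sources. Two rules therefore give all Lipschitz estimates, in both cases at once and without products in fractional Sobolev spaces.
\end{enumerate}

\subsection{Structure of this paper}
Section~\ref{s:pre} collects the tools and Section~\ref{s:ass} the assumptions. Section~\ref{s:proof} derives both theorems from two propositions, which are proved in Sections~\ref{s:lin} and~\ref{s:lip}. Appendix~\ref{s:H2} proves an elliptic regularity lemma. Appendix~\ref{s:C2}, which is not needed for the theorems above, deals with less regular coefficients.

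\section{Notation and preliminaries}\label{s:pre}

Throughout, $\Omega\subset\R^n$ is a bounded $C^4$-domain and $0<T\le1$. We abbreviate $L^r(0,T;X)$ to $L^r(X)$, and complexify spaces where needed.

\subsection*{Function spaces}
For $1<p<\infty$ put
\begin{gather*}
E^0_p=L^p,\qquad E^1_p=W^{1,p},\qquad E^2_p=W^{2,p}_N,\qquad E^3_p=W^{3,p}_N,\\
E^4_p=\{v\in W^{4,p}_N:\partial_\nn\Delta v=0\},\qquad E^{-k}_p=(E^k_{p'})'\quad(k=1,2).
\end{gather*}
These spaces are reflexive, and the inclusions $E^{k+1}_p\subset E^k_p$ are dense and compact. By the $L^p$-theory of the Neumann problem \cite{ADN,Am93},
\begin{equation}\label{iso}
\Lambda=1-\Delta:\ E^{k+2}_p\to E^k_p\quad\text{is an isomorphism for }-2\le k\le2 .
\end{equation}

\subsection*{Multiplication}
Let $V=W^{1,q}$ with $q>n$. Then $V\subset C(\overline\Omega)$ is a Banach algebra. For $p\le q$ the embedding $W^{1,p}\subset L^{pq/(q-p)}$ is compact. Hence, for $a\in V$,
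\begin{equation}\label{mult}
v\mapsto v\nabla a\ \text{ is compact from $W^{1,p}$ to $L^p$, with norm at most }C\|a\|_V .
\end{equation}
In particular $V$ multiplies $W^{1,p}$. Call a pair $(j,p)$ \emph{admissible} if $j=1$ and $p\le q$, or if $j=0$ and $p'\le q$. For such a pair we realize $-\nabla\cdot(a\nabla\,\cdot\,)$ with Neumann conditions as $L_a:E^j_p\to E^{j-2}_p$, by
\[
\langle L_av,\zeta\rangle=\int_\Omega a\nabla v\cdot\nabla\zeta\quad(j=1),\qquad
\langle L_av,\zeta\rangle=-\int_\Omega v\,\nabla\cdot(a\nabla\zeta)\quad(j=0).
\]
In both cases $\langle(L_a-\Lambda a)v,\zeta\rangle=-\int_\Omega v\,(\nabla a\cdot\nabla\zeta+a\zeta)$. Applying \eqref{mult} to $v$ if $j=1$, and to $\nabla\zeta$ if $j=0$, we get
\begin{equation}\label{La}
L_a-\Lambda a:E^j_p\to E^{j-2}_p\ \text{ is compact},\qquad
\|L_a\|\le C\begin{cases}\|a\|_{L^\infty},&j=1,\\ \|a\|_V,&j=0.\end{cases}
\end{equation}

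\subsection*{Interpolation}
For Banach spaces $D\hookrightarrow X$ with dense inclusion and $1<r<\infty$, let $\EE^r_T(D,X)=L^r(D)\cap W^{1,r}(X)$, with norm $\|w\|_{L^r(D)}+\|\pt w\|_{L^r(X)}$. A left subscript $0$ means $w(0)=0$. The trace theorem \cite[Section III.4.10]{Am95} says that $\EE^r_T\hookrightarrow C([0,T];(X,D)_{1-1/r,r})$, and that every element of $(X,D)_{1-1/r,r}$ occurs as an initial value. On ${}_0\EE^r_T$ the embedding constant is independent of $T$, as one sees by extending by zero to $(T-1,0)$.

\begin{lemma}\label{l:emb}
Let $j\in\{0,1\}$, $D=E^{j+2}_p$ and $X=E^{j-2}_p$. Suppose that
\begin{equation}\label{sub}
\beta:=\max\Big\{0,\frac np-\frac nq\Big\}<j+1-\frac4r .
\end{equation}
Then $\EE^r_T(D,X)$ embeds compactly in $C([0,T];V)$, and there are $C,\gamma>0$ independent of $T$ with
\[
\|w\|_{C([0,T];V)}\le CT^\gamma\|w\|_{\EE^r_T}\qquad\text{for }w\in{}_0\EE^r_T(D,X).
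\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_k$ for the norm of $E^k_p$. We have $\|v\|_k^2\le C\|v\|_{k-1}\|v\|_{k+1}$ for $k=1,2$ by Gagliardo--Nirenberg, and then for $k=-1,0$ by applying this to $\Lambda^{-1}v$. These inequalities and another Gagliardo--Nirenberg inequality give
\[
\|v\|_1\le C\|v\|_X^{\frac{j+1}4}\|v\|_D^{\frac{3-j}4},\qquad \|v\|_V\le C\|v\|_1^{1-\frac\beta{j+1}}\|v\|_D^{\frac\beta{j+1}} .
\]
So $(X,D)_{\vartheta,1}\hookrightarrow V$ with $\vartheta=(3-j+\beta)/4$, and $\vartheta<1-1/r$ by \eqref{sub}. By reiteration, there is $\omega\in(0,1)$ with
\[
\|v\|_V\le C\|v\|_X^{1-\omega}\|v\|_{(X,D)_{1-1/r,r}}^\omega .
\]
Combine this with the trace theorem and $\|w(t)-w(t')\|_X\le|t-t'|^{1-1/r}\|\pt w\|_{L^r(X)}$. This gives the estimate, and also equicontinuity in $V$ on bounded sets. Since $(X,D)_{1-1/r,r}$ is compactly embedded in $X$, hence in $V$, the Arzel\`a--Ascoli theorem gives compactness.
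\end{proof}

\subsection*{Maximal regularity}
We say that $A\in\cL(D,X)$ has \emph{maximal regularity} if, for every $r\in(1,\infty)$ and all small $T$, the map $\pt+A:{}_0\EE^r_T(D,X)\to L^r(X)$ is bijective, with inverse bounded uniformly in $T$. We use two classical results.

\begin{theorem}[{\cite[Theorem 8.2]{DHP}}]\label{t:DHP}
If $a\in C(\overline\Omega)$ is positive, $1<p<\infty$ and $k\in\{1,2\}$, then $a\Lambda^k\in\cL(E^{2k}_p,L^p)$ has maximal regularity.
\end{theorem}

The cited theorem requires a $C^{2k}$-boundary, continuous top-order coefficients, parameter-ellipticity and the Lopatinskii--Shapiro condition. Here the principal symbol is positive. A decaying solution of $\lambda v+a(|\xi|^2-\partial_y^2)^kv=0$ on $y>0$ that satisfies the boundary conditions has vanishing odd derivatives of order less than $2k$ at $y=0$. It therefore extends evenly to a solution on $\R$, and is zero by Fourier transformation.

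\begin{theorem}[\cite{dS}]\label{t:dS}
Let $X$ be a Hilbert space and $A\in\cL(D,X)$. Suppose that for $\operatorname{Re}\lambda\ge1$ the operator $\lambda+A:D\to X$ is bijective and $\|(\lambda+A)^{-1}\|_{\cL(X)}\le C/|\lambda|$. Then $A$ has maximal regularity.
\end{theorem}

\begin{lemma}\label{l:pert}
If $D$ is reflexive, $A\in\cL(D,X)$ has maximal regularity and $K:D\to X$ is compact, then $A+K$ has maximal regularity.
\end{lemma}

\begin{proof}
By Ehrling's lemma, $\|Kv\|_X\le\delta\|v\|_D+C_\delta\|v\|_X$ for every $\delta>0$. Thus $\|Kw\|_{L^r(X)}\le(\delta+C_\delta T)\|w\|_{\EE^r_T}$ when $w(0)=0$, and a Neumann series applies.
\end{proof}

\section{Assumptions}\label{s:ass}

From now on $j=1-\varrho$, so that $j=1$ in the elastic case and $j=0$ in the visco-elastic case. We let $W^{-1,q}_D=(W^{1,q'}_D)'$, and define functionals on vector fields $v$ vanishing on $\Gamma_D$ by
\[
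\langle\D\sigma,v\rangle=\int_\Omega\sigma:\nabla v,\qquad\langle\ell,v\rangle=\langle f,v\rangle_\Omega+\langle g,v\rangle_{\Gamma_N}.
\]
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\Omega\subset\R^n$, $n\le3$, is a bounded $C^4$-domain. The set $\Gamma_D\subset\partial\Omega$ is closed and has positive surface measure, and $\Gamma_N=\partial\Omega\setminus\Gamma_D$.
\item\label{A2} $\psi,\C,\T,\alpha,M\in C^{j+1,1}_\loc(\R)$ and $m,\kappa\in C^{2-j}(\R)$. The functions $m,\kappa,M$ are positive. The values of $\T$ are symmetric matrices, and those of $\C$ are symmetric positive definite operators on $\R^{n\times n}_{sym}$.
\item\label{A3} (Elastic case.) $\overline\Gamma_D\cap\overline\Gamma_N=\emptyset$, and $\ell=(f,g)\in L^s(0,1;\YY)$, where $\YY=L^2(\Omega)^n\times H^{1/2}(\Gamma_N)^n$.
\item\label{A4} (Visco-elastic case.) $\ell\in L^r(0,1;W^{-1,q}_D)$, and $\C_\nu$ is locally Lipschitz. For $\phi\in W^{1,q}$ the operator $B(\phi)=\D\C_\nu(\phi)\E:W^{1,q}_D\to W^{-1,q}_D$ is invertible, and $B(\phi)^{-1}$ is bounded for $\phi$ in bounded sets.
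\item\label{A5} With the spaces $Z_T$, $Y^i_T$ of Section~\ref{s:proof}, the pair $(S_s,S_f)$ maps $\{z\in Z_T:z(0)=z_0,\ \|z\|_{Z_T}\le R\}$ into $Y^1_T\times Y^2_T$. Its Lipschitz constant tends to $0$ as $T\to0$, for each $R$.
\end{enumerate}

\begin{remark}\label{r:comp}
These conditions follow from (I.A1)--(I.A9), respectively (II.A1)--(II.A11), of \cite{AH}, apart from the following points. In each of them we assume what the proof in \cite{AH} uses.

(i) In the visco-elastic case, \cite{AH} does not display $M>0$, without which the fluid equation can be backward parabolic. It does not display $\partial_\nn\vp_0=0$, which the solution class forces for its range $r>4q/(q-n)$. Our theorem allows every $\vp_0\in W^{2,p}_N$. Finally, (II.A11) measures $S_f$ in $L^r$ in time, whereas the contraction estimate there needs $L^{3r}$.

(ii) In the elastic case, \cite{AH} lists $\C,\T,\alpha,M\in C^2$. Its proof uses a bound on the third $\vp$-derivative of the elastic energy, see (I.A3.2), and the Lipschitz continuity of $\phi\mapsto\alpha'(\phi)$ in $W^{1,q}$. This is why \ref{A2} asks for $C^{2,1}_\loc$. For coefficients that are only $C^2$, Appendix~\ref{s:C2} proves existence in general, and uniqueness when $S_s,S_f$ are Lipschitz functions in the sense of \eqref{pw}. We do not prove uniqueness when the coefficients fail to be $C^{2,1}_\loc$ and the sources also fail \eqref{pw}. The argument in \cite{AH} does not cover that case either.
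\end{remark}

\section{Proof of Theorems \ref{t:el} and \ref{t:ve}}\label{s:proof}

\subsection*{The spaces}
In the visco-elastic case $p$ and $q$ are given, and we put $b=q$. In the elastic case we put $p=\frac32$ and $b=2$, and choose $q>\max\{n,2\}$ with
\begin{equation}\label{qel}
\frac{2n}3-\frac nq<2-\frac4r .
\end{equation}
This is possible by the hypothesis on $r$, since for $q=\max\{n,2\}$ the left side equals $\frac16,\frac13,1$ for $n=1,2,3$. In both cases \eqref{sub} holds, the pairs $(j,p)$ and $(j,b)$ are admissible, and pointwise multiplication
\begin{equation}\label{prod}
E^j_b\times E^j_b\to E^j_p\quad\text{is bounded.}
\end{equation}
Indeed, \eqref{prod} is H\"older's inequality, combined with $H^1\subset L^6$ if $j=1$. Set
\begin{align*}
Z^1_T&=\EE^r_T(E^{j+2}_p,E^{j-2}_p),& Z^2_T&=\EE^s_T(E^j_b,E^{j-2}_b),& Z^3_T&=\EE^r_T(W^{1,q}_D,W^{1,q}_D),\\
Y^1_T&=L^r(E^{j-2}_p),& Y^2_T&=L^s(E^{j-2}_b),& Y^3_T&=L^r(W^{1,q}_D).
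\end{align*}
The unknown is $z=(\vp,\theta,u)\in Z_T=\prod_iZ^i_T$, with initial value $z_0$, and $Y_T=\prod_iY^i_T$. \emph{In the elastic case the third component is omitted everywhere}, and $u$ is given by \eqref{u} below. The weak form of \eqref{sys} is
\begin{equation}\label{weak}
\pt\vp+L_{m(\vp)}\mu=S_s,\qquad\pt\theta+L_{\kappa(\vp)}\pi=S_f,\qquad\varrho B(\vp)\pt u+\D\sigma=\ell .
\end{equation}

\subsection*{The displacement}
Let $\varrho=0$. Green's formula shows that $\D$ acts boundedly from $H^1$ to $\YY$, as $\D\sigma=(-\nabla\cdot\sigma,\sigma\nn|_{\Gamma_N})$. Put $\tilde\C\eta=\C\eta+\alpha^2M(\tr\eta)I$, so that $\sigma=\tilde\C\E u-\C\T-\alpha M\theta I$. For $\phi\in V$, the operator $\mathcal C(\phi)=\D\tilde\C(\phi)\E:H^2_D\to\YY$ is invertible by Lemma~\ref{l:H2}. Hence $\D\sigma=\ell$ is equivalent to
\begin{equation}\label{u}
u=U(\vp)\theta+\hat u,\qquad\hat u=\hat U(\vp)(1,\ell),
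\end{equation}
where $U(\phi)\in\cL(H^1,H^2_D)$ and $\hat U(\phi)\in\cL(\R\times\YY,H^2_D)$ are
\[
U(\phi)\theta=\mathcal C(\phi)^{-1}\D\big((\alpha M)(\phi)\,\theta I\big),\qquad
\hat U(\phi)(c,\ell)=\mathcal C(\phi)^{-1}\big(\ell+c\,\D(\C\T)(\phi)\big).
\]
If $\varrho=1$, we put $U=0$ and $\hat u=u$. In both cases
\[
\pi=P(\vp)\theta-(\alpha M)(\vp)\nabla\cdot\hat u,\qquad\text{where}\quad P(\phi)\theta=M(\phi)\big(\theta-\alpha(\phi)\nabla\cdot U(\phi)\theta\big).
\]

\subsection*{The fixed-point problem}
Now \eqref{weak} reads $\pt z+\A(\vp)z=F(z)$, with
\begin{gather*}
\A(\phi)=\operatorname{diag}\big(-\eps L_{m(\phi)}\Delta,\ \ L_{\kappa(\phi)}P(\phi),\ \ 0\big),\\
F_1=S_s-L_{m(\vp)}G,\qquad F_2=S_f+L_{\kappa(\vp)}\big((\alpha M)(\vp)\nabla\cdot\hat u\big),\qquad F_3=B(\vp)^{-1}(\ell-\D\sigma).
\end{gather*}
By the trace theorem there is $z^*\in Z_1$ with $z^*(0)=z_0$, and $\vp_0\in V$ by Lemma~\ref{l:emb}. Define
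\begin{gather*}
\cL=\pt+\A(\vp_0),\qquad\F(z)=\big(\A(\vp_0)-\A(\vp)\big)z+F(z),\\
\BB_T=\{z\in Z_T:\ z(0)=z_0,\ \|z-z^*\|_{Z_T}\le1\}.
\end{gather*}

\begin{proposition}\label{p:lin}
There is $K$ such that, for all small $T$, the map $\cL:{}_0Z_T\to Y_T$ is bijective and $\|\cL^{-1}\|\le K$.
\end{proposition}

\begin{proposition}\label{p:lip}
$\F$ maps $\BB_T$ into $Y_T$, with a Lipschitz constant $k(T)$ that tends to $0$ as $T\to0$.
\end{proposition}

\begin{proof}[Proof of Theorems \ref{t:el} and \ref{t:ve}]
An element of $\BB_t$ is a solution on $(0,t)$ if and only if it is a fixed point of
\[
\Phi(z)=z^*+\cL^{-1}\big(\F(z)-\cL z^*\big).
\]
All time exponents are finite, so $\|\F(z^*)-\cL z^*\|_{Y_t}\to0$ as $t\to0$. Choose $T$ such that this norm and $k(t)$ are at most $1/(4K)$ for all $t\le T$. Then $\Phi$ is a contraction of $\BB_t$ with $\|\Phi(z)-z^*\|_{Z_t}\le\frac12$. In particular there is exactly one solution in $\BB_T$.

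Let $\tilde z\in Z_T$ be any solution. The function $N(t)=\|\tilde z-z^*\|_{Z_t}$ is continuous and tends to $0$ as $t\to0$. Whenever $N(t)\le1$, the restriction of $\tilde z$ is a fixed point in $\BB_t$, so $N(t)\le\frac12$. Hence $N(T)\le\frac12$, and $\tilde z$ is the solution already found.
\end{proof}

\section{Invertibility of $\cL$}\label{s:lin}

The operator $\cL$ is diagonal, and its third component is $\pt$. The coefficients $m(\vp_0)$, $\kappa(\vp_0)$, $M(\vp_0)$ are positive elements of $V$, and $P(\vp_0)=M(\vp_0)$ if $\varrho=1$. Proposition~\ref{p:lin} is therefore a consequence of the next two lemmas.

\begin{lemma}\label{l:MR}
Let $a,c\in V$ be positive on $\overline\Omega$. The following operators have maximal regularity:
\begin{enumerate}[label=(\roman*)]
\item $L_a\,c\in\cL(E^0_p,E^{-2}_p)$, if $(0,p)$ is admissible;
\item $-L_a\Delta\in\cL(E^{j+2}_p,E^{j-2}_p)$, if $(j,p)$ is admissible.
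\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_ac=\Lambda ac+(L_a-\Lambda a)c$ and $-L_a\Delta=\Lambda a\Lambda+(L_a-\Lambda a)\Lambda-L_a$. By \eqref{La} and Lemma~\ref{l:pert}, it suffices to treat $\Lambda ac$ and $A=\Lambda a\Lambda$. Now
\[
\Lambda ac=\Lambda\,(ac\Lambda)\,\Lambda^{-1}\ \text{ on }E^0_p,\qquad A=\Lambda\,(a\Lambda^2)\,\Lambda^{-1}\ \text{ on }E^2_p .
\]
So \eqref{iso} and Theorem~\ref{t:DHP} prove (i), and they show that $A\in\cL(E^2_p,E^{-2}_p)$ has maximal regularity for every $p\in(1,\infty)$. This proves (ii) for $j=0$.

For $j=1$ we interpolate, a standard way of transferring maximal regularity (cf.\ \cite[Lemma 5.3]{HR}). We claim that
\begin{equation}\label{int}
[E^{-2}_p,E^2_p]_{1/4}=E^{-1}_p .
\end{equation}
For $k=1,3$ the space $[E^0_p,E^4_p]_{k/4}$ embeds in $[L^p,W^{4,p}]_{k/4}=W^{k,p}$. As $E^4_p$ is dense in it, it embeds in $E^k_p$. Applying $\Lambda$ gives
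\[
[E^{-2}_p,E^2_p]_{1/4}\hookrightarrow E^{-1}_p,\qquad[E^{-2}_p,E^2_p]_{3/4}\hookrightarrow E^1_p .
\]
The second embedding is dense and holds also for $p'$. By the duality theorem \cite[Corollary 4.5.2]{BL}, its dual is $E^{-1}_p\hookrightarrow[E^2_p,E^{-2}_p]_{3/4}=[E^{-2}_p,E^2_p]_{1/4}$. This proves \eqref{int}.

For $h\in L^r(E^{-2}_p)$, let $w$ solve $\pt w+Aw=h$, $w(0)=0$, and put $\mathcal Kh=Aw$. The operator $\mathcal K$ is bounded on $L^r(E^{-2}_p)$, uniformly for small $T$. It commutes with $A^{-1}$, which is an isomorphism $E^{-2}_p\to E^2_p$. So $\mathcal K$ is uniformly bounded on $L^r(E^2_p)$ too, and by \eqref{int} and \cite[Theorem 5.1.2]{BL} on $L^r(E^{-1}_p)$. Since $a$ and $1/a$ multiply $E^1_p$, the operator $A$ is also an isomorphism $E^3_p\to E^{-1}_p$. For $h\in L^r(E^{-1}_p)$ we thus obtain
\[
w=A^{-1}\mathcal Kh\in L^r(E^3_p),\qquad\pt w=h-\mathcal Kh\in L^r(E^{-1}_p),
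\]
with uniform bounds. Uniqueness is inherited from the larger space.
\end{proof}

\begin{lemma}\label{l:biot}
If $\varrho=0$, then $L_{\kappa(\vp_0)}P(\vp_0)\in\cL(H^1,(H^1)')$ has maximal regularity.
\end{lemma}

\begin{proof}
We suppress the argument $\vp_0$. For $\theta,\pi\in H^1$ and $u\in H^2_D$, the relations $u=U\theta$, $\pi=P\theta$ are equivalent to
\begin{equation}\label{P}
\D\C\E u=\D(\alpha\pi I),\qquad\theta=\pi/M+\alpha\nabla\cdot u .
\end{equation}
Given $\pi$, these equations determine first $u$, by Lemma~\ref{l:H2}, and then $\theta$. So $P$ is an automorphism of $H^1$. Testing the first equation with $\bar u$ gives
\[
\int_\Omega(P^{-1}\pi)\,\bar\pi=\int_\Omega\frac{|\pi|^2}M+\int_\Omega\C\E u:\E\bar u\ \ge\ c\|\pi\|_{L^2}^2 .
\]
For $\operatorname{Re}\lambda\ge1$, the bounded form $(\pi,\zeta)\mapsto\lambda\int_\Omega(P^{-1}\pi)\bar\zeta+\int_\Omega\kappa\nabla\pi\cdot\nabla\bar\zeta$ is therefore coercive on $H^1$, uniformly in $\lambda$. By Lax--Milgram, $\lambda\theta+L_\kappa P\theta=h$ has a unique solution $\theta=P^{-1}\pi$, and $\|\pi\|_{H^1}\le C\|h\|_{(H^1)'}$. The equation then gives $|\lambda|\,\|\theta\|_{(H^1)'}\le C\|h\|_{(H^1)'}$, and Theorem~\ref{t:dS} applies.
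\end{proof}

\section{Lipschitz estimates for $\F$}\label{s:lip}

Call a map between Banach spaces \emph{tame} if it is Lipschitz on bounded sets. Sums, compositions and bounded bilinear products of tame maps are tame. So is the pointwise inverse of a tame operator-valued map, provided it is bounded on bounded sets, because $B_1^{-1}-B_2^{-1}=B_1^{-1}(B_2-B_1)B_2^{-1}$.

The substitution $\phi\mapsto c(\phi)$ is tame from $V$ to $L^\infty$ if $c\in C^{0,1}_\loc$. Since $\nabla c(\phi)=c'(\phi)\nabla\phi$, it is tame from $V$ to $V$ if $c\in C^{1,1}_\loc$. By \ref{A2}, \ref{A4}, \eqref{mult}, \eqref{La} and Lemma~\ref{l:H2}, the following operators are thus tame functions of $\phi\in V$:
\begin{itemize}
\item multiplication by $c(\phi)$ on $E^j_p$ and on $E^j_b$, for $c\in C^{j,1}_\loc$;
\item $L_{m(\phi)}:E^j_p\to E^{j-2}_p$ and $L_{\kappa(\phi)}:E^j_b\to E^{j-2}_b$;
\item $U(\phi)$ and $\hat U(\phi)$ if $\varrho=0$, and $B(\phi)^{-1}$ if $\varrho=1$; hence also $\A(\phi)$.
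\end{itemize}

Call a map $N:\BB_T\to L^\rho(X)$, given for all $T$, \emph{controlled} if its supremum and its Lipschitz constant are bounded uniformly in $T$. Call it \emph{small} if in addition the Lipschitz constant tends to $0$ as $T\to0$. Let $\Theta$ be a tame operator-valued map on $V$. We have two rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $\Theta(\vp)$ is controlled in $L^\infty$. Products of controlled maps are controlled, with the time exponent given by H\"older's inequality. A map controlled in $L^\rho(X)$ is small in $L^{\tilde\rho}(X)$ for $\tilde\rho<\rho$.
\item\label{R2} If $N$ is controlled in $L^\rho$, then $(\Theta(\vp)-\Theta(\vp_0))N(z)$ is small in $L^\rho$. In particular, $\Theta(\vp)h$ is small in $L^\rho$ for a fixed function $h\in L^\rho$.
\end{enumerate}
Indeed, for $z,\tilde z\in\BB_T$, Lemma~\ref{l:emb} gives
\begin{equation}\label{close}
\|\vp-\tilde\vp\|_{L^\infty(V)}\le CT^\gamma\|z-\tilde z\|_{Z_T},\qquad
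\|\vp-\vp_0\|_{L^\infty(V)}\le CT^\gamma+\|\vp^*-\vp_0\|_{L^\infty(V)} .
\end{equation}
So both the supremum and the Lipschitz constant of $z\mapsto\Theta(\vp)-\Theta(\vp_0)$ in $L^\infty$ tend to $0$ with $T$. The rules follow from this and H\"older's inequality in time.

\begin{proof}[Proof of Proposition \ref{p:lip}]
The term $(\A(\vp_0)-\A(\vp))z$ is small by \ref{R2}, and the sources are dealt with by \ref{A5}. If $\varrho=1$, then $u$ is controlled in $L^\infty(W^{1,q})$, because $u(t)=u_0+\int_0^t\pt u$. If $\varrho=0$, then $u$ is controlled in $L^s(H^2)$ by \eqref{u} and \ref{R1}. In both cases,
\[
\xi=(1,\E u,\theta)\quad\text{is controlled in }L^s(E^j_b).
\]

\emph{The term $F_1$.} By the formula for $\mathcal W$ and \ref{A2},
\begin{equation}\label{G}
G=\sum_{k,l}c_{kl}(\vp)\,\xi_k\xi_l\qquad\text{with }c_{kl}\in C^{j,1}_\loc(\R).
\end{equation}
By \eqref{prod} and \ref{R1}, $L_{m(\vp)}G$ is controlled in $L^{s/2}(E^{j-2}_p)$. As $s/2>r$, it is small in $Y^1_T$.

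\emph{The term $F_2$.} If $\varrho=0$, then $F_2-S_f$ has the form $\Theta(\vp)h$ with $h=(1,\ell)\in L^s(\R\times\YY)$, and \ref{R2} applies. If $\varrho=1$, it is controlled in $L^\infty(E^{-2}_q)$, hence small in $Y^2_T$.

\emph{The term $F_3$.} The part $B(\vp)^{-1}\ell$ is small by \ref{R2}. The stress $\sigma$ is linear in $\xi$ with tame coefficients. So $B(\vp)^{-1}\D\sigma$ is controlled in $L^s(W^{1,q}_D)$, hence small in $Y^3_T$.
\end{proof}

\appendix

\section{$H^2$-regularity for the elasticity system}\label{s:H2}

The next lemma is classical for Lipschitz coefficients, and \cite{AH} derives it from parabolic theory. We use tangential differentiation in the manner of Nirenberg \cite{Ni}.

\begin{lemma}\label{l:H2}
Assume \ref{A1}, $\overline\Gamma_D\cap\overline\Gamma_N=\emptyset$ and $q>\max\{n,2\}$. Let $\BA\in W^{1,q}(\Omega;\cL(\R^{n\times n}_{sym}))$ satisfy $\BA\eta:\eta\ge c|\eta|^2$ with $c>0$. Then $\D\BA\E:H^2_D\to\YY$ is an isomorphism, and its inverse is bounded in terms of $c$ and $\|\BA\|_{W^{1,q}}$.
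\end{lemma}

\begin{proof}
For $\BA=\mathrm{Id}$ this is the classical $H^2$-regularity of linear elasticity \cite[Theorem 4.18]{Mc}. By the method of continuity it suffices to prove the a priori estimate. Let $u\in H^2_D$, $\sigma=\BA\E u\in H^1$ and $\D\sigma=(f,g)$, and put
\[
N=\|(f,g)\|_\YY+\big\|(1+|\nabla\BA|)\nabla u\big\|_{L^2}.
\]

Let $\tau\in C^3(\overline\Omega)^n$ be tangent to $\partial\Omega$, and let $w\in H^2_D$. Then $\partial_\tau w\in H^1_D$, and $\partial_\tau$ is bounded from $H^{1/2}(\Gamma_N)$ to $H^{-1/2}(\Gamma_N)$. Hence
\[
\Big|\int_\Omega\sigma:\nabla\partial_\tau w\Big|=\Big|\int_\Omega f\cdot\partial_\tau w+\int_{\Gamma_N}g\cdot\partial_\tau w\Big|\le CN\|w\|_{H^1}.
\]
Integrate by parts along $\tau$ on the left, which produces no boundary term. Commuting $\partial_\tau$ with $\nabla$ and $\BA$, we obtain
\[
\Big|\int_\Omega\BA\E(\partial_\tau u):\E w\Big|\le CN\|w\|_{H^1}.
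\]
By density we may take $w=\partial_\tau u$, and Korn's inequality gives $\|\partial_\tau u\|_{H^1}\le CN$.

Extend $\nn$ to a $C^3$-field on $\overline\Omega$, and apply this to the fields $\tau_k=e_k-\nn_k\nn$. With $y=\sum_{k,l}\nn_k\nn_l\,\partial_k\partial_lu$, using $\partial_k=\partial_{\tau_k}+\nn_k\partial_\nn$ twice yields
\[
\|\partial_k\partial_lu-\nn_k\nn_l\,y\|_{L^2}\le CN .
\]
Let $\eta$ be the symmetric part of $y\otimes\nn$. The equation $-\nabla\cdot\sigma=f$ now gives $\|(\BA\eta)\nn\|_{L^2}\le CN$. Since $y\cdot(\BA\eta)\nn=\BA\eta:\eta\ge\frac c2|\nn|^2|y|^2$, we get $\||\nn|^2y\|_{L^2}\le CN$, and so $\|u\|_{H^2}\le CN$.

Finally, the embedding $H^1\subset L^{2q/(q-2)}$ is compact, so for every $\delta>0$
\[
\big\||\nabla\BA|\,\nabla u\big\|_{L^2}\le\|\nabla\BA\|_{L^q}\big(\delta\|u\|_{H^2}+C_\delta\|u\|_{H^1}\big).
\]
Absorb the first term, and use the energy estimate $\|u\|_{H^1}\le C\|(f,g)\|_\YY$ for the rest.
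\end{proof}

\section{The elastic case with coefficients of class $C^2$}\label{s:C2}

\begin{proposition}
In Theorem~\ref{t:el} let $s=4r$, and suppose only that $\psi,\C,\T,\alpha,M\in C^2(\R)$. Then a solution exists. It is unique if, for every $R$, both $S=S_s$ and $S=S_f$ satisfy
\begin{equation}\label{pw}
|S(a,y)-S(\tilde a,\tilde y)|\le C_R\big((1+|y|+|\tilde y|)|a-\tilde a|+|y-\tilde y|\big)
\end{equation}
for all $|a|,|\tilde a|\le R$ and $y,\tilde y\in\R^{n\times n}_{sym}\times\R$.
\end{proposition}

\begin{proof}
The only change is that the functions $c_{kl}$ in \eqref{G} are merely $C^1$. The map $\phi\mapsto c_{kl}(\phi)$ is still continuous on $V$ and bounded on bounded sets.

\emph{Existence.} Let $Q$ be the closed unit ball around $\vp_0$ in $C([0,T];V)$. For $\phi\in Q$, replace $c_{kl}(\vp)$ by $c_{kl}(\phi)$. The estimates of Sections~\ref{s:proof} and~\ref{s:lip} then hold uniformly in $\phi$. For small $T$ we get a fixed point $z^\phi\in\BB_T$, which depends continuously on $\phi$. By \eqref{close} and Lemma~\ref{l:emb}, $\phi\mapsto\vp^\phi$ is a compact self-map of $Q$ if $T$ is small. Schauder's theorem gives a solution.

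\emph{Uniqueness.} Let $z,\tilde z$ be solutions, on which the constants may now depend. Write $\delta$ for differences, and put $d=\|\delta\vp\|_{C([0,t];V)}$ and $e=\|\delta\theta\|_{Z^2_t}$. The energy estimate shows that $U(\vp)$ is bounded from $L^2$ to $H^1$. So \eqref{u} and \eqref{pw} give
\[
\|\delta S\|_{L^s(L^2)}\le C\big(d+\|\delta\theta\|_{L^s(L^2)}\big)\le C(d+t^{1/2}e).
\]
Lemma~\ref{l:biot} and the tameness of the operators in the fluid equation now yield $e\le Cd+o(1)e$ as $t\to0$. Hence $e\le Cd$ for small $t$, and $\|\delta u\|_{L^s(H^2)}\le Cd$. Next,
\[
\pt\delta\vp-\eps L_{m(\vp)}\Delta\delta\vp=h_1+h_0,\qquad h_1=\delta S_s-(L_{m(\vp)}-L_{m(\tilde\vp)})\tilde\mu,\qquad h_0=-L_{m(\vp)}\delta G .
\]
As the $c_{kl}$ are locally Lipschitz and $H^1\subset L^6$, we have $\|\delta G\|_{L^{2r}(L^3)}\le Cd$. By \eqref{La},
\[
\|h_1\|_{L^r(E^{-1}_{3/2})}+\|h_0\|_{L^{2r}(E^{-2}_3)}\le Cd .
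\]
Since $m(\vp)\in C([0,T];V)$, Lemma~\ref{l:MR} and a Neumann series show that, for small $t$, the operator $\pt-\eps L_{m(\vp)}\Delta$ has a uniformly bounded inverse on each of
\[
{}_0Z^1_t,\qquad{}_0\EE^{2r}_t(E^2_3,E^{-2}_3),\qquad{}_0\EE^r_t(E^2_3,E^{-2}_3).
\]
Solve for $h_1$ in the first space and for $h_0$ in the second. The third space contains both, so the two solutions add up to $\delta\vp$. Lemma~\ref{l:emb} applies to the first two spaces, because \eqref{qel} and $r>2$ imply $\max\{0,\frac n3-\frac nq\}<1-\frac2r$. Thus $d\le Ct^\gamma d$, and $z=\tilde z$ for a short time. The same argument applies from any time up to which the solutions agree, so they agree on $[0,T]$.
\end{proof}

\end{document}
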